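\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defin}[subsubsection]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\, \mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Inj}{\textup{(Inj)}}
\newcommand{\Cur}{\textup{(Cur)}}
\newcommand{\Bim}{\textup{(Bim)}}
\DeclareMathOperator{\dist}{dist}

\title[]{Analytic maps that detect ultradifferentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

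\begin{document}

\begin{abstract}
We determine, in all dimensions, the real-analytic germs $\Phi:(\R^n,0)\to(\R^N,0)$ for which the regularity of a continuous map $f$ can be recovered from that of $\Phi\circ f$ with a linear loss of derivatives. They are the injective germs whose complexification is injective on every irreducible germ of complex curve. For $\Phi(t)=(t^p,t^q)$, this is the condition $\gcd(p,q)=1$ of Joris's theorem. The same criterion governs the ultradifferentiable classes associated with weights such as $\exp(j^s)$, $s\geq 2$. For Gevrey classes, and all strongly regular Denjoy-Carleman classes, it is necessary, and it is sufficient if $n\leq 2$ or if $\Phi$ is holomorphic. An example based on theta functions shows that the bounds $s\geq 2$ and $n\leq 2$ are both sharp. We also obtain polynomial maps that detect smoothness but not Gevrey regularity.
\end{abstract}

\maketitle

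\section*{Introduction}
A theorem of H. Joris \cite{Jor} asserts that a function $f$ is of class $\cC^\infty$ whenever $f^p$ and $f^q$ are, for two coprime integers $p$ and $q$. Thus the singular map $\Phi(t)=(t^p,t^q)$ shares a basic property of immersions: the smoothness of $\Phi\circ f$ forces that of $f$. Joris asked which other maps have this property. They are now called \emph{pseudo-immersions}; see \cite{AM, DKP, JP, JP2, KMW}.

The theorem has two quantitative forms. The \emph{MathOverflow} contributor ``fedja'' \cite{Fed} showed by holomorphic approximation that the loss of derivatives is linear: $f$ is of class $\cC^k$ if $f^p$ and $f^q$ are of class $\cC^{Ak}$, for a suitable constant $A$. V. Thilliez \cite{Th} adapted this method to Denjoy-Carleman classes of moderate growth. D. N. Nenning, A. Rainer and G. Schindl \cite{NRS1, NRS2} then treated more general classes, and they solved the ultradifferentiable version of Joris's problem for analytic germs $\Phi$ of one variable.\\

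The purpose of this paper is to treat analytic germs $\Phi$ in any number of variables. We show that the loss of derivatives is linear if and only if $\Phi$ is injective and its complexification is injective on each irreducible germ of complex curve. The same condition characterizes the ultradifferentiable pseudo-immersions for sufficiently large classes and, in dimension two, for all strongly regular classes.

Two phenomena appear that have no counterpart in one variable. First, complex curves with no real point other than the origin affect the Gevrey regularity of real maps, even when they do not affect smoothness. For instance, $(x,y^2,y(x^2+y^{2m}))$ is a pseudo-immersion for every $m\geq1$, but it detects Gevrey regularity only for odd $m$. Second, from dimension three on, there is a further obstruction, which comes from elliptic curves and which disappears when the weight reaches the size $\exp(cj^2)$.\\

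The text is arranged as follows.

Section \ref{DC} fixes the notation for weight sequences and for the associated classes.

Section \ref{results} recalls what is known and states the results (Theorems \ref{main}, \ref{general} and \ref{sharp}), with corollaries and examples.

Section \ref{prep} collects some tools from function theory and local analytic geometry. In Section \ref{suff}, we prove the positive statements. The central step, Proposition \ref{lift}, shows that approximate lifts of holomorphic disks through $\Phi$ are close to holomorphic maps. Section \ref{nec} contains the counter-examples and completes the proofs.

\section{Denjoy-Carleman classes}\label{DC}
\subsection{Weight sequences}
We use the conventions of \cite{Th}. A \emph{weight sequence} is a nondecreasing, logarithmically convex sequence $M=(M_j)_{j\geq0}$ with $M_0=1$ and $M_j^{1/j}\to\infty$. The sequence $M_j^{1/j}$ is then nondecreasing. We say that $M$ has \emph{moderate growth} if $M_{j+k}\leq C^{j+k}M_jM_k$ for some $C$. It is \emph{strongly regular} if, in addition, $\sum_{j\geq k}\frac{M_j}{(j+1)M_{j+1}}\leq C\frac{M_k}{M_{k+1}}$ for all $k$. The Gevrey sequences $(j!)^\alpha$, $\alpha>0$, are strongly regular.

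Our counter-examples will require the lower bound
\begin{equation}\label{gev}
M_j\geq a^j(j!)^\alpha\ \text{ for some } a>0,\ \alpha>0.
\end{equation}
A strongly regular sequence satisfies \eqref{gev}, since the summation condition forces $M_{k+1}/M_k$ to double when $k$ is multiplied by a large constant. Moderate growth implies $\log M_j=O(j\log j)$.

Put $h_M(t)=\inf_{j\geq0}t^jM_j$. This function is nondecreasing and it is $O(t^k)$ at $0$ for every $k$. Under \eqref{gev}, we have $-\log h_M(t)\leq Ct^{-1/\alpha}$. For an integer $A\geq1$, we define a weight sequence $M^{[A]}$ by
\begin{equation*}
M^{[A]}_j=(M_{Aj})^{1/A}.
\end{equation*}
It increases with $A$, and $(M^{[A]})^{[B]}=M^{[AB]}$. If $h_M(t)=t^kM_k$, the choice $j=\lfloor k/A\rfloor$ gives
\begin{equation}\label{hA}
h_{M^{[A]}}(t)\leq t^{-1}h_M(t)^{1/A}\leq h_M(t)^{1/(2A)}\ \text{ for $t$ small enough}.
\end{equation}

\subsection{The classes}
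A smooth germ $f$ at the origin of $\R^d$ is of class $\cC_M$ if there are constants $C$ and $\sigma$ such that $|\partial^Jf|\leq C\sigma^{j}j!M_{j}$ in a fixed neighborhood of $0$, for every $j$ and every multi-index $J$ of length $j$. For functions on a segment, we write $\Vert f\Vert_{M,\sigma}=\sup_{j,t}|f^{(j)}(t)|/(\sigma^jj!M_j)$. We also put
\begin{equation*}
\cC_M^+=\bigcup_{A\geq1}\cC_{M^{[A]}}.
\end{equation*}
If $M$ has moderate growth, then $M_{Aj}\leq C_A^jM_j^A$, hence $\cC_M^+=\cC_M$. Without moderate growth, Joris's theorem itself may fail in $\cC_M$ \cite[Remark 2.2.3]{Th}, and $\cC_M^+$ is the natural substitute. For $M_j=\exp(j^s)$, $s>1$, it is the union of the classes defined by the sequences $\exp(\lambda j^s)$, $\lambda>0$.

\section{Ultradifferentiable pseudo-immersions}\label{results}
\subsection{Background and known results}
Throughout the paper, $\Phi:(\R^n,0)\to(\R^N,0)$ is a real-analytic germ. Its complexification is denoted by the same letter.

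\begin{defin}
Let $\mathcal{E}$ be one of the classes $\cC^\infty$, $\cC_M$, $\cC_M^+$. The germ $\Phi$ is an \emph{$\mathcal{E}$-pseudo-immersion} if, for every $d$, every continuous germ $f:(\R^d,0)\to(\R^n,0)$ such that $\Phi\circ f$ is of class $\mathcal{E}$ is itself of class $\mathcal{E}$.
\end{defin}

Joris and Preissmann \cite{JP}, after Duncan, Krantz and Parks \cite{DKP}, determined the $\cC^\infty$-pseudo-immersions of one variable, analytic or not. When one component is a power of the variable, the condition is that the exponents in the Taylor series be coprime. They also showed that pseudo-immersions from the plane to itself are local diffeomorphisms. In \cite{NRS2}, the condition on the exponents is shown to characterize the analytic germs of one real or complex variable that are pseudo-immersions for a wide range of ultradifferentiable classes. The proof is a reduction to the case of $(t^p,t^q)$. We know of no earlier criterion in several variables, either for ultradifferentiable classes or for the linear loss of derivatives.

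\subsection{Joris's problem in several variables}
We consider three conditions.
\begin{itemize}
\item[\Inj] $\Phi$ is injective in a neighborhood of $0$ in $\R^n$.
\item[\Cur] $\Phi$ is injective on every irreducible germ of complex curve at the origin of $\C^n$.
\item[\Bim] $\Phi$ is finite as a complex germ, and it maps every irreducible germ of complex analytic set at $0$ bimeromorphically onto its image.
\end{itemize}
Clearly, \Bim\ implies \Cur. In terms of power series, \Cur\ means that if the exponents of a holomorphic arc $\gamma:(\C,0)\to(\C^n,0)$ are coprime, then so are those of $\Phi\circ\gamma$.

\begin{thm}\label{main}
Let $M$ be a weight sequence such that $(e^{-cj^2}M_j)_{j\geq0}$ is logarithmically convex for some $c>0$. For any real-analytic germ $\Phi$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\Phi$ satisfies \Inj\ and \Cur.
\item[(ii)] There is an integer $A\geq1$ such that, for all $k\geq1$ and $d\geq1$, every continuous germ $f:(\R^d,0)\to(\R^n,0)$ with $\Phi\circ f$ of class $\cC^{Ak}$ is of class $\cC^k$.
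\item[(iii)] $\Phi$ is a $\cC_M^+$-pseudo-immersion.
\end{enumerate}
\end{thm}

The next statement covers smaller classes, in particular those of \cite{Th}.

\begin{thm}\label{general}
Let $M$ be a weight sequence.
\begin{enumerate}
\item[(a)] If $\Phi$ satisfies \Inj\ and \Bim, it is a $\cC_M^+$-pseudo-immersion.
\item[(b)] Every $\cC^\infty$- or $\cC_M^+$-pseudo-immersion satisfies \Inj. If \eqref{gev} holds, every $\cC_M^+$-pseudo-immersion satisfies \Cur.
\end{enumerate}
\end{thm}

\begin{cor}\label{plane}
Let $M$ be strongly regular. Assume that $n\leq2$, or that $\Phi$ is injective outside a complex curve of $(\C^n,0)$. Then $\Phi$ is a $\cC_M$-pseudo-immersion if and only if it satisfies \Inj\ and \Cur.
\end{cor}

Indeed, \Cur\ implies \Bim\ in both situations. This is clear in the second one, and it is Lemma \ref{dimtwo} in the first.

\begin{cor}\label{holo}
Let $M$ have moderate growth. A holomorphic germ $\Psi:(\C^m,0)\to(\C^l,0)$, viewed as a real map, is a $\cC_M$-pseudo-immersion if and only if it is injective. The same holds for $\cC^\infty$.
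\end{cor}

Indeed, in suitable coordinates the complexification of $\Psi$ is $(z,w)\mapsto(\Psi(z),\overline{\Psi(\bar w)})$. It is injective when $\Psi$ is, and then \Bim\ holds. For $\cC^\infty$, use Theorem \ref{main} (ii) and the fact that the neighborhood obtained in its proof does not depend on $k$. The case $\Psi(t)=(t^p,t^q)$ gives back the theorems of Joris and Thilliez. Conversely, the sufficiency in this corollary could be derived from those theorems and Swan's description of subintegral extensions \cite{Swa}; that argument is limited to injective complexifications.

The restrictions on $M$ in Theorem \ref{main} and on $n$ in Corollary \ref{plane} cannot be dropped.

\begin{thm}\label{sharp}
There is a polynomial map $\Phi:\R^3\to\R^7$ which satisfies \Inj\ and \Cur\ at the origin, but which is not a $\cC_M^+$-pseudo-immersion for any weight sequence satisfying \eqref{gev} and $\log M_j=o(j^2)$.
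\end{thm}

Thus, for $M_j=\exp(j^s)$ with $s>1$, conditions \Inj\ and \Cur\ characterize the $\cC_M^+$-pseudo-immersions in all dimensions if and only if $s\geq2$.

\begin{exam}\label{parity}
For $m\geq1$, the map $\Phi_m(x,y)=(x,y^2,y(x^2+y^{2m}))$ satisfies \Inj. In $\C^2$, it identifies only the points $(x,y)$ and $(x,-y)$ of the curve with branches $x=\pm iy^m$. These points lie on the same branch exactly when $m$ is even. Hence, for strongly regular $M$, the map $\Phi_m$ is a $\cC_M$-pseudo-immersion if and only if $m$ is odd. On the other hand, it is a $\cC^\infty$-pseudo-immersion for every $m$ (Proposition \ref{smooth}). For even $m$, the loss of derivatives is therefore finite but not linear.
\end{exam}

\begin{rem}
For strongly regular $M$ and $n\geq3$, our results do not decide the case of the injective germs that satisfy \Cur\ but not \Bim. Theorem \ref{sharp} shows that some of them are not $\cC_M$-pseudo-immersions, and we leave their classification open.
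\end{rem}

\section{Preparations}\label{prep}
We write $D(t,r)$ for an open disk in $\C$, $|E|$ for the length of a subset of a line, and $I=[-\frac1{20},\frac1{20}]$. We use the \L ojasiewicz inequality in the following form \cite[Section 6]{BM}: if $\varphi$ and $\psi$ are continuous subanalytic functions on a compact set, and $\psi$ vanishes wherever $\varphi$ does, then $|\psi|\leq C|\varphi|^\alpha$ for some $\alpha\in(0,1]$.

\subsection{Estimates for holomorphic functions}
The first two lemmas are classical.

\begin{lem}\label{propag}
Let $X$ be a connected Riemann surface, $J$ a compact segment in a chart of $X$, $Y$ a compact subset of $X$, and $\kappa>0$. There is $\gamma\in(0,1)$ with the following property. If a holomorphic map $h$ satisfies $|h|\leq C_0$ on $X$, and $|h|\leq C_0\eta$ on a subset of $J$ of length at least $\kappa$, then $|h|\leq C_0\eta^\gamma$ on $Y$.
\end{lem}
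\begin{proof}
The two-constants theorem, in a thin rectangle resting on a slightly longer segment, gives the estimate on a fixed disk. The three-circles theorem carries it to $Y$ along finitely many chains of disks.
\end{proof}

For a monic polynomial $P(t)=\prod_{j=1}^K(t-a_j)$, we set
\begin{equation*}
\Pi(t,r)=\prod_{j=1}^K(|t-a_j|+r),
\end{equation*}
so that $|P|\leq\Pi(t,r)$ in $D(t,r)$.

\begin{lem}\label{poly}
The following statements hold with an absolute constant $C$.
\begin{enumerate}
\item[(a)] For $t\in\C$, $r>0$ and $\kappa>0$, we have $|P(t+rx)|\geq e^{-CK/\kappa}\Pi(t,r)$ for all $x\in[-1,1]$ outside a set of length at most $\kappa$.
\item[(b)] Let $G$ be holomorphic in $D(0,1)$, with $|G|\leq1$ and $|G(t_0)|\geq e^{-\Lambda}$ for some $t_0\in I$. Let $P$ be the monic polynomial whose zeros are those of $G$ in $\overline{D}(0,\frac12)$. Then $K\leq C\Lambda$, and $\big|\log|G/P|\big|\leq C\Lambda$ in $D(0,\frac13)$.
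\item[(c)] Let $G$ be a holomorphic map in $D(0,R)$, $R\geq6$, with the same bounds. Then the measure $\frac1{2\pi}\Delta\log|G|$ has mass at most $2\Lambda/\log R$ in $D(0,1)$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $x\mapsto\log\frac{|t-a_j|+r}{|t+rx-a_j|}$ is nonnegative on $[-1,1]$, and its integral is bounded by an absolute constant. Chebyshev's inequality gives (a). Jensen's formula at $t_0$ gives (c) and the bound on $K$ in (b). Finally, $|G/P|\leq4^K$ in $D(0,\frac34)$ by the maximum principle, and $|G/P|\geq e^{-\Lambda}$ at $t_0$. We conclude by Harnack's inequality in $D(0,\frac12)$.
\end{proof}

\subsection{A regularity criterion}
The use of holomorphic approximation in this context is due to fedja \cite{Fed}; see also \cite[Proposition 3.3.2]{Th}. The idea of working along lines and polarizing is taken from \cite{NRS2}. We need the following version.

\begin{lem}\label{regul}
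There are absolute constants $A_0\geq1$ and $C$ with the following property. Let $f$ be a continuous map on a ball $B(0,2\varrho_0)\subset\R^d$, and let $j\geq1$, $0<r_0\leq\varrho_0$ and $C_0\geq1$. Assume that for each $p\in B(0,\varrho_0)$, each unit vector $e$ and each $r\in(0,r_0]$, there is a holomorphic map $u_r$ in $D(0,r)$ such that
\begin{equation*}
|u_r|\leq C_0\quad\text{and}\quad|f(p+te)-u_r(t)|\leq(r/r_0)^{A_0j}\ \text{ for }-r<t<r.
\end{equation*}
Then $f$ is of class $\cC^j$ in $B(0,\varrho_0)$, and its partial derivatives of order $j$ are bounded by $C_0\,j!\,(C/r_0)^j$.
\end{lem}
\begin{proof}
If $A_0$ is large enough, Lemma \ref{propag} gives $|u_r-u_{r/2}|\leq2C_0(r/r_0)^{j+2}$ in $D(0,r/4)$. Let $1\leq i\leq j+1$. By Cauchy's inequalities,
\begin{equation*}
|u_r^{(i)}-u_{r/2}^{(i)}|\leq2C_0\,i!\,(8/r_0)^i\,r/r_0\ \text{ in }D(0,r/8).
\end{equation*}
By summation, $|u_r^{(i)}|\leq5C_0\,i!\,(8/r_0)^i$ in $D(0,r/8)$ whenever $r=2^{-\nu}r_0$. For small $h>0$, choose such an $r$ with $r/16\leq ih<r/8$. The $i$-th difference of $f$ at $p$ with step $he$ is then bounded by $5C_0\,i!\,(8h/r_0)^i+2^i(r/r_0)^{j+2}$. The last term is $o(h^i)$, uniformly in $p$. Hence the distribution $\partial_e^if$ is a function bounded by $5C_0\,i!\,(8/r_0)^i$. By polarization, the same bound holds for all partial derivatives of order $i$, up to a factor $i^i/i!\leq 3^i$. As this is true up to the order $j+1$, the map $f$ is of class $\cC^j$.
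\end{proof}

\subsection{Monodromy along short loops}
For the facts about finite maps used here, we refer to \cite{Chi}. Normalizing a curve and its image, we see that \Cur\ fails if and only if there are holomorphic arcs $\gamma$ and $\beta$ through the origin and an integer $q\geq2$ such that
\begin{equation}\label{ram}
\Phi(\gamma(t))=\beta(t^q),\ \text{ but $\gamma$ is not a function of $t^q$}.
\end{equation}
Condition \Cur\ implies that $\Phi^{-1}(0)$ contains no curve, so that $\Phi$ is finite.

\begin{lem}\label{monod}
Assume \Cur. Let $V\subset(\C^n,0)$ be an irreducible germ of dimension $w\geq1$, and put $W=\Phi(V)$. There are a linear map $\pi:\C^N\to\C^w$, a non-zero germ $\Delta_0\in\cO_w$, germs $g_0=g=\Delta_0\circ\pi$ and $g_1,\ldots,g_r\in\cO_N$ vanishing at $0$, and positive constants $\alpha$, $\kappa_0$, $C$ such that the following holds near the origin.
\begin{enumerate}
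\item[(a)] The maps $\pi|_W$ and $\pi\circ\Phi|_V$ are finite, and they are unramified coverings over $\{\Delta_0\neq0\}$. Two distinct points $y,y'\in W$ with $\pi(y)=\pi(y')$ satisfy $|y-y'|\geq|g(y)|$.
\item[(b)] For $v\in V$ and $\xi\in\C^w$, there is $v'\in V$ with $\pi(\Phi(v'))=\xi$ and $|v-v'|\leq C|\xi-\pi(\Phi(v))|^\alpha$.
\item[(c)] Put $\psi=[g_0:\cdots:g_r]$. If the image under $\psi$ of a loop in $W\setminus\{g=0\}$ has Fubini-Study length at most $\kappa_0$, then all the lifts of this loop to $V$ are closed.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (a) is the local parametrization theorem, where $\Delta_0$ is taken to be a multiple of the discriminant of a linear form that separates a generic fiber of $\pi|_W$. It remains true if $\Delta_0$ is multiplied by a non-zero germ vanishing at $0$. Since $V$ is pure-dimensional, the fibers of $\pi\circ\Phi|_V$ depend continuously on the base point, and (b) follows from the \L ojasiewicz inequality.

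By Hironaka's theorem \cite{Hir}, there is a non-zero proper ideal $\mathcal{J}$ of $\cO_{W,0}$ whose blowing-up $\sigma:\widetilde W\to W$ is smooth and such that $Z=\{g\circ\sigma=0\}$ has normal crossings. Pull the covering $\Phi|_V$ back to $\widetilde W\setminus Z$. Let $p\in\sigma^{-1}(0)$, and choose a coordinate polydisk centered at $p$ in which $Z=\{s_1\cdots s_l=0\}$. In this polydisk, the monodromy is a homomorphism from $\mathbb{Z}^l$ to a symmetric group.

For positive integers $k_1,\ldots,k_l$, consider the arc $\beta(t)=\sigma(t^{k_1},\ldots,t^{k_l},0,\ldots,0)$, which passes through the origin. A cycle of length $q\geq2$ in the monodromy of $(k_1,\ldots,k_l)$ would give a holomorphic map $\gamma$ on a punctured disk, tending to $0$ at $0$, and satisfying \eqref{ram}. Thus all vectors with positive entries act trivially. Since they generate $\mathbb{Z}^l$, the covering is trivial over the complement of $Z$ in the polydisk. Finitely many such polydisks cover a compact neighborhood of $\sigma^{-1}(0)$.

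As $\cO_{W,0}$ is a domain and is finite over $\cO_w$, the ideal $\mathcal{J}\cap\cO_w$ is not zero. We multiply $\Delta_0$ by one of its non-zero elements, and complete the new $g$ to a system $g_0=g,g_1,\ldots,g_r$ of generators of $\mathcal{J}$. Then $\widetilde W$ is the closure of the graph of $\psi$ in $W\times\mathbb{P}^r$. A loop as in (c), close enough to $0$, lifts to a loop of small diameter in $\widetilde W$. If $\kappa_0$ is small, this loop lies in one of the polydisks.
\end{proof}

\begin{lem}\label{dimtwo}
If $n\leq2$, then \Cur\ implies \Bim.
\end{lem}
\begin{proof}
Only the case $V=(\C^2,0)$ needs a proof. Let $m$ be the degree of $\Phi:V\to W$. By the preceding proof, the covering extends to an unramified covering $\widetilde V\to\widetilde W$ of degree $m$ near $\sigma^{-1}(0)$. By Riemann's extension theorem, we get a holomorphic map $\widetilde V\to V$, which is proper and bimeromorphic. It is therefore a composition of point blowings-up \cite[Chapter III]{BHPV}. Its fiber $X$ over $0$ is a point or a tree of smooth rational curves, and $X$ is an unramified covering of $\sigma^{-1}(0)$ of degree $m$. If $X$ is a point, then $m=1$. Otherwise, note that an unramified covering of a compact Riemann surface by a sphere has degree one. Hence $m$ divides both the number of components and the number of nodes of $X$. These numbers differ by $1$.
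\end{proof}

\section{Proof of the positive results}\label{suff}
\subsection{Approximate lifts of holomorphic disks}
We treat two cases at the same time.
\begin{itemize}
\item In the \emph{first case}, \Bim\ holds and we put $R_\delta=1$.
\item In the \emph{second case}, \Cur\ holds and we put $R_\delta=\exp\sqrt{\log(1/\delta)}$.
\end{itemize}

\begin{prop}\label{lift}
Let $V$ be a complex analytic germ at the origin of $\C^n$, and let $\kappa>0$. There are positive constants $\beta$, $c$, $\kappa'$, $\delta_0$ with the following property. Let $0<\delta\leq\delta_0$, and let $F:D(0,R_\delta)\to\C^N$ be holomorphic, with $|F|\leq\beta$. Let $E\subset I$ be a compact set with $|E|\geq\kappa$, and let $z:E\to\C^n$ be a continuous map such that
\begin{equation*}
|z|\leq\beta,\quad|\Phi(z)-F|\leq\delta\quad\text{and}\quad\dist(z,V)\leq\delta\ \text{ on }E.
\end{equation*}
Then there is a holomorphic map $u:D(0,\frac1{10})\to\C^n$ with $|u|\leq1+\dim V$, such that $|z-u|\leq\delta^c$ on a subset of $E$ of length at least $\kappa'$.
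\end{prop}

The proof occupies Sections \ref{reduc} to \ref{divis}. We argue by induction on $w=\dim V$. We first approximate $z$ by a quotient $H/P$, where $P$ is a polynomial. Where $P$ is small, this quotient lies near a germ of lower dimension, and the induction hypothesis allows us to remove the poles.

\subsection{Reduction to the generic situation}\label{reduc}
For $w=0$, take $u=0$. For $w\geq1$, we can assume that $V$ is irreducible, after replacing $E$ by the set where $z$ is within $\delta$ of a suitable component. Put $W=\Phi(V)$.

In the first case, there are $g\in\cO_N$ and $h\in\cO_N^n$ such that $g(0)=0$, $g|_W\not\equiv0$, and
\begin{equation}\label{rational}
g(\Phi(v))\,v=h(\Phi(v))\ \text{ for }v\in V.
\end{equation}
In the second case, we take the function $g$ of Lemma \ref{monod}. In both cases, $V'=V\cap\{g\circ\Phi=0\}$ has dimension less than $w$, and
\begin{equation}\label{loj}
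\dist(\zeta,V')\leq C\big(\dist(\zeta,V)+|g(\Phi(\zeta))|\big)^\alpha\ \text{ for $\zeta$ near }0.
\end{equation}

We fix representatives and take $\beta$ small. Since $\Phi$ is finite, all points of $V$ that occur below are then as close to $0$ as needed. In particular, they have norm at most $\frac12$, the induction hypothesis for $V'$ applies to them, and the functions $g$, $g_i$ are small along $F$.

The constants $C$ and the positive exponents $a$, $a_i$, $b$, $b_i$ below depend only on $\Phi$, $V$ and $\kappa$. We shall also use a parameter $\ve>0$, \emph{chosen small in terms of these constants}. Finally, $\delta$ is taken small in terms of $\ve$. We put $\ell=\log(1/\delta)$.

The equations of $W$, composed with $F$, are $O(\delta)$ on $E$. By Lemma \ref{propag} and the \L ojasiewicz inequality,
\begin{equation}\label{nearW}
\text{for each $|t|\leq\tfrac34$, there is $v\in V$ with }|\Phi(v)-F(t)|\leq\delta^{a_0},
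\end{equation}
where $a_0\leq\frac12$. Put $G=g\circ F$. If $|G|\leq\delta^\ve$ on $I$, then \eqref{loj} gives $\dist(z,V')\leq\delta^{\alpha\ve/2}$ on $E$. The result then follows from the induction hypothesis, with $\delta^{\alpha\ve/2}$ instead of $\delta$.

We therefore assume that $|G(t_0)|\geq\delta^\ve$ for some $t_0\in I$. Let $P(t)=\prod_{j=1}^K(t-\zeta_j)$ be the polynomial given by Lemma \ref{poly} (b). Then
\begin{equation}\label{factor}
K\leq C\ve\ell\quad\text{and}\quad\delta^{C\ve}\leq|G/P|\leq\delta^{-C\ve}\ \text{ in }D(0,\tfrac13).
\end{equation}
Thus, factors such as $C^K$, $\delta^{-C\ve}$ or $\ell$ can be absorbed by decreasing an exponent of $\delta$, and we shall do so without comment.

\subsection{Construction of a numerator}
Let $m$ be the degree of $\Phi:V\to W$.

\begin{lem}\label{numer}
There are an exponent $a>0$ and a holomorphic map $H:D(0,\frac14)\to\C^n$ such that:
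\begin{align}
&\text{for each $t\in D(0,\tfrac14)$, some $v\in V$ satisfies}\notag\\
&\qquad\qquad|\Phi(v)-F(t)|+|H(t)-P(t)v|\leq\delta^a;\label{N1}\\
&|H-Pz|\leq\delta^a\text{ on a set $E_1\subset E$ with }|E_1|\geq\kappa/m.\label{N2}
\end{align}
\end{lem}
\begin{proof}
In the first case, we take $H=(P/G)\,h\circ F$ and $E_1=E$. The estimates follow from \eqref{rational}, \eqref{nearW} and \eqref{factor}. We now consider the second case, with the notation of Lemma \ref{monod}.

\emph{Step 1: an exact covering.} By \eqref{nearW} and Lemma \ref{monod} (b), there is $a_1>0$ such that, for $|t|<\frac13$, some $v'\in V$ satisfies
\begin{equation*}
\pi(\Phi(v'))=\pi(F(t))\quad\text{and}\quad|\Phi(v')-F(t)|\leq\delta^{a_1}.
\end{equation*}
For $t\in E$, we can also require $|v'-z(t)|\leq\delta^{a_1}$. In the open set
\begin{equation*}
\Omega=\{t\in D(0,\tfrac13):|P(t)|>\delta^{a_1/4}\},
\end{equation*}
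we have $|G|\geq\delta^{a_1/3}$. By Lemma \ref{monod} (a), the point $\widetilde F(t)=\Phi(v')$ is therefore uniquely determined, and it is holomorphic in $t\in\Omega$. Its preimages in $V$ form an unramified covering of $\Omega$ of degree $m$.

Since $g_0\circ F=G$, the maps $\psi\circ F$ and $\psi\circ\widetilde F$ are $O(\delta^{a_1/2})$ apart in $\Omega$. The proof of Lemma \ref{monod} (c) uses only the diameter of the image of the loop. Hence the covering is trivial over any circle in $\Omega$ whose image under $\psi\circ F$ has length at most $\kappa_0/2$.

\emph{Step 2: short circles.} We apply Lemma \ref{poly} (c) to $G$ and to $(g_0,\ldots,g_r)\circ F$, with $\log R_\delta=\sqrt\ell$. It shows that $K$, and the Fubini-Study area of $\psi\circ F$ over $D(0,1)$, are at most $C\ve\sqrt\ell$.

For each zero $\zeta_j$, define $r_j^*$ by $\Pi(\zeta_j,r_j^*)=\delta^{a_1/12}$. Then $r_j^*\leq\delta^{a_1/(12K)}\leq e^{-\sqrt\ell}$. Let $\lambda(r)$ be the length of the image of the circle $|t-\zeta_j|=r$ under $\psi\circ F$. By the Cauchy-Schwarz inequality, $\int_0^{r_j^*}\lambda(r)^2\ud r/r\leq C\ve\sqrt\ell$. Hence the radii with $\lambda(r)>\kappa_0/2$ form a set of logarithmic measure at most $C\ve\sqrt\ell$. The same bound holds for the radii such that the annulus $r/4<|t-\zeta_j|<4r$ contains a zero of $P$. We can thus pick $r_j$ outside both sets, with
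\begin{equation*}
e^{-C\ve\sqrt\ell}\,r_j^*\leq r_j\leq r_j^*.
\end{equation*}
Put $D_j=D(\zeta_j,r_j)$. For $t\in\partial D_j$, we have $|t-\zeta_i|\geq\frac12(|\zeta_j-\zeta_i|+r_j)$ for every $i$. Therefore
\begin{equation}\label{oncircle}
|P|\geq2^{-K}e^{-CK\ve\sqrt\ell}\,\delta^{a_1/12}\geq2^{-K}\delta^{C\ve^2+a_1/12}>\delta^{a_1/4}\ \text{ on }\partial D_j.
\end{equation}
This is where the size of $R_\delta$ is needed.

\emph{Step 3: the sheets.} Select a disk $D_j$ of largest radius, discard the zeros that it contains, and repeat with the remaining zeros. The selected disks contain all the zeros of $P$. Their doubles $2D_j$ are pairwise disjoint, since a remaining zero is at distance at least $4r_j$ from $\zeta_j$. The sum of the radii is at most $Ke^{-\sqrt\ell}$, so there is a circle $|t|=r_0$, with $\frac14<r_0<\frac13$, that misses the closures of all the disks $2D_j$.

Let $X$ be the complement in $\overline D(0,r_0)$ of the selected disks. By \eqref{oncircle} and the maximum principle for $1/P$, we have $X\subset\Omega$. The covering is trivial over each inner boundary circle, hence over $X$. Let $v_1,\ldots,v_m$ be its sections, and put
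\begin{equation*}
H_k(t)=\frac1{2\pi i}\int_{|\zeta|=r_0}\frac{P(\zeta)v_k(\zeta)}{\zeta-t}\ud\zeta.
\end{equation*}
We have $|P|\leq\delta^{a_1/12}$ on $\partial D_j$. Cauchy's formula in $X$ therefore gives $|H_k-Pv_k|\leq K\delta^{a_1/12}$ outside the disks $2D_j$. In each disk $2D_j\subset D(0,r_0)$, we have $|P|\leq2^K\delta^{a_1/12}$, hence $|H_k|\leq(K+2^K)\delta^{a_1/12}$ by the maximum principle.

With $a=\min(a_0,a_1)/20$, each $H_k$ thus satisfies \eqref{N1}: take $v=v_k(t)$ outside the disks $2D_j$, and the point given by \eqref{nearW} inside them. If $t\in E$ lies outside these disks, then $z(t)$ is within $\delta^{a_1}$ of some $v_k(t)$, by Step 1. If it lies inside, both $H_k(t)$ and $P(t)z(t)$ are small for every $k$. Hence one of the maps $H_k$ satisfies \eqref{N2}.
\end{proof}

\subsection{Division}\label{divis}
If $K=0$, the map $u=H$ has the required properties. Assume $K\geq1$, and put $b=a/4$. Let $d(t)$ be the distance from $t$ to the zeros of $P$, and set
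\begin{equation*}
r_*(t)=\inf\{r\geq0:\Pi(t,r)\geq\delta^b\},\qquad\rho(t)=\max\big(r_*(t),\min(d(t),\tfrac1{20})\big).
\end{equation*}
Since $\Pi(s,r+|s-t|)\geq\Pi(t,r)$, the functions $r_*$ and $\rho$ are $1$-Lipschitz. By \eqref{factor}, we have $r_*\leq\delta^{b/K}\leq e^{-b/(C\ve)}\leq\frac1{20}$. For $|t|\leq\frac15$, the disk $D(t,\rho(t))$ is therefore contained in $D(0,\frac14)$, and each factor of $\Pi(t,\rho(t))$ is at most $1$. Looking at the factor given by the nearest zero, we obtain
\begin{equation}\label{rho}
\delta^b\leq\Pi(t,\rho(t))\leq1\quad\text{and}\quad\frac1{\rho(t)}\leq20+\sum_{j=1}^K\frac{3}{|t-\zeta_j|+\delta^b}.
\end{equation}

\begin{lem}\label{localq}
For $|t|\leq\frac15$, there is a holomorphic map $u_t$ in $D(t,\rho(t)/10)$ such that $|u_t|\leq w$ and
\begin{equation*}
|H-Pu_t|\leq\delta^{b_1}\,\Pi(t,\rho(t))\ \text{ in }D(t,\rho(t)/20).
\end{equation*}
\end{lem}
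\begin{proof}
Write $\rho=\rho(t)$. If $\rho\leq d(t)$, then $|P|\geq4^{-K}\Pi(t,\rho)\geq\delta^{2b}$ in $D(t,\rho/2)$. By \eqref{N1}, the map $u_t=H/P$ is bounded by $1$ there.

If $\rho>d(t)$, then $\rho=r_*(t)$ and $\Pi(t,\rho)=\delta^b$. By Lemma \ref{poly} (a), the compact set
\begin{equation*}
E'=\{x\in I:|P(t+\rho x)|\geq\delta^{2b}\}
\end{equation*}
has length at least $\frac1{20}$. Put $F'(x)=F(t+\rho x)$ and $z'(x)=(H/P)(t+\rho x)$. For $x\in E'$, \eqref{N1} shows that $\dist(z',V)$ and $|\Phi(z')-F'|$ are $O(\delta^{2b})$. Moreover, $|G|\leq\delta^{b-C\ve}$ in $D(t,\rho)$. By \eqref{loj}, it follows that
\begin{equation*}
|\Phi(z')-F'|\leq\delta'\quad\text{and}\quad\dist(z',V')\leq\delta'\ \text{ on }E',\ \text{ with }\delta'=\delta^{\alpha b/4}.
\end{equation*}
The map $F'$ is defined in $D(0,R_{\delta'})$, so we can apply the induction hypothesis to $V'$, with the fixed length $\frac1{20}$. It provides $u_t$, bounded by $1+\dim V'\leq w$, such that $|H-Pu_t|\leq\delta^{b+b_0}$ on a fixed proportion of the segment $t+\rho I$. By \eqref{N1}, we also have $|H-Pu_t|\leq C\delta^b$ in $D(t,\rho/10)$. We conclude by Lemma \ref{propag}.
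\end{proof}

\begin{lem}\label{globalq}
There is a holomorphic map $u$ in $D(0,\frac15)$ such that $|u|\leq w+1$ and $|H-Pu|\leq\delta^{b_3}$.
\end{lem}
\begin{proof}
We first compare the local quotients. Let $|t|,|t'|\leq\frac15$, and let $s$ belong to both $D(t,\rho(t)/100)$ and $D(t',\rho(t')/100)$. Since $\rho$ is $1$-Lipschitz, the estimates of Lemma \ref{localq} for $t$ and $t'$ are both valid in $D(s,\rho(s)/50)$. Moreover, $\Pi(t,\rho(t))$ and $\Pi(t',\rho(t'))$ are at most $200^K\Pi(s,\rho(s)/100)$. By Lemma \ref{poly} (a), we get $|u_t-u_{t'}|\leq2C^K\delta^{b_1}$ on half of the horizontal diameter of $D(s,\rho(s)/100)$. Lemma \ref{propag} then gives
\begin{equation}\label{compat}
|u_t(s)-u_{t'}(s)|\leq\delta^{b_2}.
\end{equation}

Whitney's construction \cite[Section 1.4]{Hor} provides finitely many points $t_i\in\overline D(0,\frac15)$ and smooth functions $\chi_i\geq0$, supported in $D(t_i,\rho(t_i)/100)$, such that $\sum\chi_i=1$ and $\sum|\nabla\chi_i|\leq C/\rho$ in $D(0,\frac15)$. Put $\tilde u=\sum\chi_iu_{t_i}$. In $D(0,\frac15)$, we have $|\tilde u|\leq w$ and $|H-P\tilde u|\leq\delta^{b_1}$. By \eqref{compat}, we also have $|\partial\tilde u/\partial\bar t|\leq C\delta^{b_2}/\rho$.

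As in \cite{Fed, Th}, we correct $\tilde u$ by a Cauchy transform. With $\lambda$ denoting the Lebesgue measure, the map
\begin{equation*}
u(t)=\tilde u(t)-\frac1\pi\int_{D(0,\frac15)}\frac{\partial\tilde u}{\partial\bar\zeta}(\zeta)\,\frac{\ud\lambda(\zeta)}{t-\zeta}
\end{equation*}
is holomorphic in $D(0,\frac15)$. Since $\int_{D(0,1)}(|\zeta-\zeta_j|+\delta^b)^{-1}|t-\zeta|^{-1}\ud\lambda(\zeta)\leq C\ell$, the estimate \eqref{rho} gives $|u-\tilde u|\leq CK\ell\,\delta^{b_2}$. The lemma follows.
\end{proof}

By Lemma \ref{poly} (a), we have $|P|\geq C^{-K}$ on $I$ outside a set of length $\kappa/(2m)$. Together with \eqref{N2} and Lemma \ref{globalq}, this gives $|z-u|\leq\delta^{\min(a,b_3)/2}$ on a subset of $E$ of length at least $\kappa/(2m)$. None of the exponents $a$, $a_i$, $b$, $b_i$ depends on $\ve$, so that $\ve$ can be fixed as announced. Proposition \ref{lift} is proved.

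\subsection{End of the proof}
From now on in this section, we also assume \Inj.

\begin{lem}\label{real}
There are constants $\beta,\theta,c,\delta_0\in(0,1)$ with the following property. Let $0<\delta\leq\delta_0$, let $F$ be holomorphic in $D(0,R_\delta)$, and let $f:I\to\R^n$ be continuous. Assume $|F|\leq\beta$, $|f|\leq\beta$, and $|\Phi(f)-F|\leq\delta$ on $I$. Then there is a holomorphic map $u$ in $D(0,2\theta)$ with $|u|\leq n+1$ and $|f-u|\leq\delta^c$ on $[-\theta,\theta]$.
\end{lem}
\begin{proof}
Choose a closed ball $U\subset\C^n$, centered at $0$, near which $\Phi$ is holomorphic and on whose real points $\Phi$ is injective. The \L ojasiewicz inequality gives
\begin{equation}\label{holder}
|x-x'|\leq C|\Phi(x)-\Phi(x')|^\alpha\ \text{ for }x,x'\in U\cap\R^n.
\end{equation}
Take $\theta$ so small that a holomorphic map bounded by $n+1$ in $D(0,\frac1{10})$ varies by less than half the radius of $U$ in $D(0,2\theta)$. Apply Proposition \ref{lift} with $V=\C^n$, $E=[-\theta,\theta]$ and $z=f$. For $\beta$ and $\delta$ small, the resulting map $u$ sends $D(0,2\theta)$ into $U$. The holomorphic maps $\Phi(u)-F$ and $u(t)-\overline{u(\bar t)}$ are bounded, and they are bounded by a power of $\delta$ on a subset of $E$ of length $\kappa'$. By Lemma \ref{propag}, they are bounded by a power of $\delta$ on the whole of $E$. The same is then true of $\Phi(\Re u)-\Phi(f)$, and \eqref{holder} concludes the proof.
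\end{proof}

\begin{prop}\label{estim}
There are an integer $A$ and a constant $C$, depending only on $\Phi$, with the following property. Let $f:B(0,2\varrho_0)\to\R^n$ be continuous, with $|f|\leq\beta$ and $|\Phi\circ f|\leq\beta/2$. Let $j\geq1$, $k=Aj$ and $0<\varrho\leq\varrho_0$. Assume that $\Phi\circ f$ is of class $\cC^k$, with
\begin{equation*}
|\partial_e^i(\Phi\circ f)|\leq i!\,\varrho^{-i}\ \text{ for $1\leq i\leq k$ and all unit vectors $e$}.
\end{equation*}
Then $f$ is of class $\cC^j$ in $B(0,\varrho_0)$. Its partial derivatives of order $j$ are bounded by $C^jj!\,\varrho^{-j}$ in the first case, and by $e^{Aj^2}C^jj!\,\varrho^{-j}$ in the second.
\end{prop}
\begin{proof}
Take $A\geq A_0/c$. Put $x_0=\delta_0$ in the first case and $x_0=\delta_0e^{-k}$ in the second. For $0<x\leq x_0$, the number $\delta=x^k$ satisfies $\delta\leq\delta_0$ and $R_\delta\leq1/x$.

Given $p\in B(0,\varrho_0)$ and a unit vector $e$, let $\tilde f(s)=f(p+\frac\beta4\varrho xse)$, and let $F$ be the Taylor polynomial of degree $k-1$ of $\Phi\circ\tilde f$ at $0$. Then $|\Phi(\tilde f)-F|\leq\delta$ on $I$, and $|F|\leq\frac\beta2+\sum_{i\geq1}(\frac\beta4)^i\leq\beta$ in $D(0,1/x)$. By Lemma \ref{real}, the hypothesis of Lemma \ref{regul} holds with $r=\theta\beta\varrho x/4$, $r_0=\theta\beta\varrho x_0/4$ and $C_0=n+1$, because $\delta^c\leq(r/r_0)^{A_0j}$. The result follows.
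\end{proof}

This proves the implication (i)$\Rightarrow$(ii) of Theorem \ref{main}, on a neighborhood that does not depend on $k$. Now let $\Phi\circ f$ be of class $\cC_M$. For $\sigma$ large enough, Proposition \ref{estim} applies to every $j$ with $\varrho^{-1}=\sigma(M_{Aj})^{1/(Aj)}$, so that $\varrho^{-j}=\sigma^jM^{[A]}_j$.

In the first case, $f$ is therefore of class $\cC_{M^{[A]}}$. Applying this to each sequence $M^{[B]}$, we obtain Theorem \ref{general} (a).

In the second case, $f$ belongs to the class defined by $e^{Aj^2}M_j^{[A]}$. If $e^{-cj^2}M_j$ is logarithmically convex, then $M_j^{[A']}\geq e^{c(A'-A)j^2}M_j^{[A]}$ for $A'\geq A$, so $f$ is of class $\cC_M^+$. The hypothesis on $M$ is inherited by each $M^{[B]}$. This proves (i)$\Rightarrow$(iii).

\section{Counter-examples}\label{nec}
If \Inj\ fails, the curve selection lemma gives two distinct real-analytic arcs $\gamma_1$, $\gamma_2$ through $0$ with $\Phi\circ\gamma_1=\Phi\circ\gamma_2$. Let $f=\gamma_1$ for $t\leq0$ and $f=\gamma_2$ for $t\geq0$. Then $\Phi\circ f$ is analytic, while $f$ is not of class $\cC^k$ for large $k$. Thus \Inj\ is necessary in all our statements. The other counter-examples are obtained by patching together analytic pieces.

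\subsection{Blocks}
For small $\tau>0$, put
\begin{equation*}
\Sigma_\tau=\{t\in D(0,\tfrac12):|\Im t|<\tfrac12\max(\tau,|\Re t|)\}.
\end{equation*}

\begin{defin}
A \emph{$(\tau,\delta,\eta)$-block} is a holomorphic map $\phi:\Sigma_\tau\to\C^n$, real on the real axis and bounded by $\tau$, with the following properties:
\begin{align}
&|\Phi\circ\phi-F|\leq\delta\text{ in $\Sigma_\tau$, for some holomorphic map $F$}\notag\\
&\qquad\text{bounded by $\sqrt\tau$ in }D(0,\tfrac12);\label{B1}\\
&\max_{[-\tau,\tau]}|\phi-T|\geq\eta\text{ for every polynomial map $T$}\notag\\
&\qquad\text{bounded by $1$ in }D(0,3\tau).\label{B2}
\end{align}
\end{defin}

\begin{prop}\label{patch}
\textup{(a)} Let $M$ satisfy \eqref{gev}. Assume that, for all $c>0$ and $L\geq1$, there are $(\tau,\eta^L,\eta)$-blocks with $\eta=h_M(\tau)^c$ for all small $\tau$. Then there is a continuous germ $f:(\R,0)\to(\R^n,0)$ such that $\Phi\circ f$ is of class $\cC_M$ and $f$ is not of class $\cC_M^+$.

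\textup{(b)} Let $A$ and $k$ be positive integers. Assume that there are $(\tau,\tau^{(2A+1)k},\tau^k)$-blocks for all small $\tau$. Then there is a continuous germ $f$ such that $\Phi\circ f$ is of class $\cC^{A(k+1)}$ and $f$ is not of class $\cC^{k+1}$.
\end{prop}
\begin{proof}
(a) Let $\chi$ be a cutoff function in the Gevrey class defined by $(j!)^{\alpha/2}$, with $\alpha$ as in \eqref{gev}. We take $\chi=1$ on $[-\frac14,\frac14]$, with support in $[-\frac13,\frac13]$. Put $\sigma_\nu=2^{-\nu-1}$ and
\begin{equation*}
f(t)=\sum_{\nu\geq1}(\chi\phi_\nu)\big((t-2^{-\nu})/\sigma_\nu\big),
\end{equation*}
where the blocks $\phi_\nu$ are to be chosen, with $\tau_\nu\to0$. The terms have disjoint supports, and $f$ is continuous.

Fix $\nu$, and write $\mathcal{L}=-\log h_M$. Since $\mathcal{L}(t)\leq Ct^{-1/\alpha}$, there are a constant $B\geq1$ and a sequence of values of $\tau$, tending to $0$, along which $\mathcal{L}(\sigma_\nu\tau/2)\leq B\mathcal{L}(\nu\tau)$. For these values, consider the blocks $\phi$ with $c=1/(4\nu B)$ and $L=2B/c$. By \eqref{hA}, their parameters satisfy
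\begin{equation}\label{param}
\eta>h_{M^{[\nu]}}(\nu\tau)\quad\text{and}\quad\eta^L\leq h_M(\sigma_\nu\tau/2)^2
\end{equation}
when $\tau$ is small.

On $[-\frac14,\frac14]$, \eqref{B1} and Cauchy's inequalities give
\begin{equation*}
\Vert\Phi\circ\phi\Vert_{M,\sigma_\nu}\leq\frac{\sqrt\tau}{h_M(\sigma_\nu/4)}+\frac{\eta^L}{h_M(\sigma_\nu\tau/2)},
\end{equation*}
which tends to $0$ with $\tau$. Near $\{\frac14\leq|t|\leq\frac13\}$, the map $\phi$ is holomorphic and bounded by $\tau$ in a fixed complex neighborhood. On this set, $\Phi(\chi\phi)$ therefore tends to $0$ in a Gevrey norm associated with $(j!)^{\alpha/2}$, hence in the norm $\Vert\cdot\Vert_{M,\sigma_\nu}$. We choose $\tau_\nu\leq2^{-\nu}$ so that \eqref{param} holds and $\Vert\Phi(\chi\phi_\nu)\Vert_{M,\sigma_\nu}\leq2^{-\nu}$. Then $\Vert\Phi\circ f\Vert_{M,1}\leq1$.

Suppose that $f$ is of class $\cC_{M'}$, with $M'=M^{[A]}$. There is $\sigma$ such that $|\phi_\nu^{(j)}|\leq\sigma^jj!M'_j$ on $[-\frac14,\frac14]$, for all $j\geq1$ and all large $\nu$. Let $k\geq1$ satisfy $h_{M'}(12\sigma\tau_\nu)=(12\sigma\tau_\nu)^kM'_k$. By logarithmic convexity, $(12\sigma\tau_\nu)^jM'_j\leq1$ for $j\leq k$. The Taylor polynomial $T$ of degree $k-1$ of $\phi_\nu$ at $0$ is thus bounded by $\tau_\nu+\sum_{j\geq1}4^{-j}\leq1$ in $D(0,3\tau_\nu)$. Moreover, $|\phi_\nu-T|\leq h_{M'}(12\sigma\tau_\nu)$ on $[-\tau_\nu,\tau_\nu]$. For $\nu\geq\max(A,12\sigma)$, this contradicts \eqref{B2} and \eqref{param}.

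(b) We use the same formula for $f$, with any smooth cutoff function. Since $A(k+1)<(2A+1)k$, the maps $\Phi(\chi\phi)$ tend to $0$ in $\cC^{A(k+1)}$ as $\tau\to0$. Hence $\Phi\circ f$ is of class $\cC^{A(k+1)}$ if $\tau_\nu$ decreases fast enough. If $f$ were of class $\cC^{k+1}$, the Taylor polynomials of degree $k$ would approximate $\phi_\nu$ on $[-\tau_\nu,\tau_\nu]$ within $O(\tau_\nu^{k+1})$, contradicting \eqref{B2}.
\end{proof}

\subsection{Blocks given by a ramified arc}
The idea is to let a real curve follow the complex arc \eqref{ram} near the non-real time $i\tau$. The resulting quadratic loss is reminiscent of Rond's non-linear Artin function \cite{Ron}, which we do not use.

\begin{lem}\label{arcblock}
Assume that \Cur\ fails. For every $L\geq1$, there is an integer $k$ such that $(\tau,\eta^L,\eta)$-blocks exist for all small $\tau$ and all $\eta\in(0,\tau^k]$.
\end{lem}
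\begin{proof}
Take $\gamma$, $\beta$ and $q$ as in \eqref{ram}. Let $p$ be the smallest exponent of $\gamma$ that is not a multiple of $q$. Fix an integer $K\geq5p$, and let $0<\varsigma\leq\tau^K$. For $|s|>1$, put
\begin{equation*}
\omega(s)=s(1-s^{-q})^{1/q}\quad\text{and}\quad\Gamma(s)=\gamma(\varsigma^5\omega(s)).
\end{equation*}
The map $\Phi(\Gamma(s))=\beta(\varsigma^{5q}(s^q-1))$ extends holomorphically to $|s|\leq2$. On the other hand, $\omega^i$ is a polynomial when $q$ divides $i$, whereas the Laurent series of $\omega^p$ contains a power $s^{-l-1}$ with $l\geq0$. Hence, for some $c>0$ and all small $\varsigma$,
\begin{equation}\label{moment}
\Big|\int_{|s|=2}\Gamma(s)s^l\ud s\Big|\geq c\,\varsigma^{5p}.
\end{equation}

Let $S$ be the polynomial of degree at most $2K-1$ such that $S-1$ vanishes to order $K$ at $1$, and $S$ vanishes to order $K$ at $-1$. With $s(t)=(t-i\tau)/(\tau\varsigma)$, we define
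\begin{equation*}
\phi_0(t)=S\Big(\frac t{i\tau}\Big)\Gamma(s(t))\quad\text{and}\quad\phi(t)=\phi_0(t)+\overline{\phi_0(\bar t)},
\end{equation*}
for $|t|\leq1$ and $|t\pm i\tau|>\tau\varsigma$. In this region, $|\Gamma(s(t))|\leq C\varsigma^3$ and $|S(t/i\tau)|\leq C_K\tau^{1-2K}\leq C_K\tau\varsigma^{-2}$. Thus $|\phi|\leq\tau$ for small $\tau$. By the choice of $S$, we also have
\begin{equation}\label{close}
|\phi(t)-\Gamma(s(t))|\leq C_K\varsigma^{K+3}\ \text{ on the circle }|s(t)|=2.
\end{equation}

Let $F$ be the Cauchy integral of $\Phi\circ\phi$ over $|t|=1$. It is $O(\tau)$ in $D(0,\frac12)$. In $\Sigma_\tau$, the difference $\Phi\circ\phi-F$ is given by Cauchy integrals over the circle $|s(t)|=2$ and its conjugate. Since $\Phi\circ\Gamma$ contributes nothing to the first integral, \eqref{close} and symmetry give \eqref{B1} with $\delta=\varsigma^K$.

Now let $T$ be as in \eqref{B2}, and put $\eta'=\max_{[-\tau,\tau]}|\phi-T|$. We apply Lemma \ref{propag} in $D(0,3\tau)$ deprived of the two disks $\overline D(\pm i\tau,\tau/4)$. It gives $|\phi-T|\leq2\eta'^{\gamma_0}$ on the circle $|t-i\tau|=\tau/2$, with an absolute exponent $\gamma_0$. On this circle, $|s|=1/(2\varsigma)$. By \eqref{moment}, \eqref{close} and Cauchy's theorem,
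\begin{equation*}
\frac c2\,\varsigma^{5p}\leq\Big|\int_{|s|=1/(2\varsigma)}(\phi-T)\,s^l\ud s\Big|\leq C\eta'^{\gamma_0}\varsigma^{-l-1}.
\end{equation*}
Hence $\eta'\geq\varsigma^b$, where $b=(5p+l+2)/\gamma_0$ does not depend on $K$. So $\phi$ is a $(\tau,\varsigma^K,\varsigma^b)$-block. It remains to take $K\geq bL$, $k\geq bK$ and $\varsigma=\eta^{1/b}$.
\end{proof}

Since $h_M(\tau)^c\leq\tau^k$ for small $\tau$, Lemma \ref{arcblock} and Proposition \ref{patch} (a) prove Theorem \ref{general} (b). This gives the implication (iii)$\Rightarrow$(i) of Theorem \ref{main}, because the sequences considered there satisfy \eqref{gev}. Lemma \ref{arcblock} with $L=2A+1$ and Proposition \ref{patch} (b) give (ii)$\Rightarrow$(i). Theorems \ref{main} and \ref{general} are proved.

\subsection{Blocks given by theta functions}
We now prove Theorem \ref{sharp}. For $w\in\C^*$, put
\begin{equation*}
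\vartheta_k(w)=\sum_{m\equiv k\bmod3}e^{-m^2}w^m\quad\text{and}\quad\Theta=(\vartheta_1,\vartheta_2,\vartheta_0).
\end{equation*}
We have $|\Theta(w)|\leq C\exp(\frac14\log^2|w|)$ and $\Theta(e^{-6}w)=e^9w^{-3}\Theta(w)$. The $\vartheta_k$ form a basis of sections of a line bundle of degree $3$ on the elliptic curve $\C^*/e^{6\mathbb{Z}}$. They therefore embed this curve as a smooth plane cubic $\{Q=0\}$, and $Q$ can be taken with real coefficients.

Let $\omega=e^{2\pi i/3}$ and $\Lambda=\operatorname{diag}(\omega,\omega^2,1)$. Then $\Theta(\omega w)=\Lambda\Theta(w)$. Multiplication by $\omega$ has no fixed point on the elliptic curve, so $Q$ vanishes at no eigenvector of $\Lambda$. We define
\begin{equation*}
\Phi(x,y,z)=(z,\ xy,\ x^3,\ y^3,\ Q,\ xQ,\ yQ).
\end{equation*}
This map is injective on $\R^3$. If two distinct points $v,v'$ of $\C^3$ have the same image, then $v'=\Lambda^{\pm1}v$ and $Q(v)=0$. An arc $\gamma$ as in \eqref{ram} would thus satisfy $Q\circ\gamma=0$ and $\gamma(e^{2\pi i/q}t)=\Lambda^{\pm1}\gamma(t)$. Its leading coefficient would be an eigenvector of $\Lambda$ at which $Q$ vanishes. Hence \Cur\ holds.

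\begin{lem}\label{thetablock}
For this map $\Phi$ and every $L\geq1$, there is $k$ such that $(\tau,\eta^L,\eta)$-blocks exist for all small $\tau$ and all positive $\eta\leq\exp(-k\log^2\tau)$.
\end{lem}
\begin{proof}
Let $K\geq4\log(1/\tau)$ be an integer. Put $u=t^2+\tau^2$ and
\begin{equation*}
\phi(t)=u^K\Theta(u^{1/3}).
\end{equation*}
In $\Sigma_\tau$, we have $\Re u\geq\frac34\tau^2$ and $|u|\leq\frac12$, and we take the principal cube root. For any determination of the root and $\tau^2/2\leq|u|\leq\frac12$, we have $\log(1/|u|)\leq K$, hence
\begin{equation}\label{size}
|\phi|\leq C|u|^K\exp(\tfrac1{36}\log^2|u|)\leq C|u|^{K/2}\leq C2^{-K/2}\leq\tau.
\end{equation}

The last three components of $\Phi\circ\phi$ vanish. Each of the others has the form $u^{dK}\Psi(u)$, where $1\leq d\leq3$ and $\Psi$ is single-valued and holomorphic in $\C^*$, with $|\Psi(u)|\leq C\exp(\frac1{12}\log^2|u|)$. We apply Cauchy's formula in the annulus $e^{-K}<|u|<\frac34$. The outer integral is holomorphic for $|t|<\frac12$ and bounded by $C(\frac34)^K\leq C\tau$. In $\Sigma_\tau$, the inner integral is at most $C\exp(-K^2+K^2/12)$. This gives \eqref{B1} with $\delta=\exp(-K^2/2)$.

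Let $T$ be as in \eqref{B2}, and put $\eta'=\max_{[-\tau,\tau]}|\phi-T|$. We continue the first component $\phi_1-T_1$ analytically along the circle $|t-i\tau|=\tau$, starting from $0$. By \eqref{size}, it remains bounded by $2$ in a neighborhood of this path, which can be taken independent of $\tau$ after rescaling. After one turn, $\phi_1(0)$ is multiplied by $\omega$. Lemma \ref{propag} gives $|\omega\phi_1(0)-T_1(0)|\leq2\eta'^{\gamma_0}$, with an absolute exponent $\gamma_0$. We also have $|\phi_1(0)-T_1(0)|\leq\eta'$, and $\phi_1(0)\geq e^{-1}\tau^{2K+2/3}$ since $\vartheta_1$ has positive coefficients. Hence $\eta'\geq\tau^{bK}$, with $b=3/\gamma_0$.

Thus $\phi$ is a $(\tau,e^{-K^2/2},\tau^{bK})$-block. Given $\eta\leq\exp(-k\log^2\tau)$, let $K$ be the integer part of $\log\eta/(b\log\tau)$. Then $\tau^{bK}\geq\eta$, $K\geq\frac k{2b}\log(1/\tau)$ and $K^2/2\geq\frac k{8b^2}\log(1/\eta)$. It suffices to take $k=8b^2L$.
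\end{proof}

If $\log M_j=o(j^2)$, then $-\log h_M(\tau)/\log^2\tau$ tends to infinity as $\tau\to0$. Theorem \ref{sharp} now follows from Lemma \ref{thetablock} and Proposition \ref{patch} (a).

\subsection{Comparison with the smooth case}
It remains to justify the last claim of Example \ref{parity}. It is in the spirit of the division theorems of \cite{JP2}, and we give a direct proof.

\begin{prop}\label{smooth}
For every $m\geq1$, the map $\Phi_m$ is a $\cC^\infty$-pseudo-immersion.
\end{prop}
\begin{proof}
Let $x$ and $y$ be continuous real functions such that $x$, $y^2$ and $h=yg$ are smooth, where $g=x^2+y^{2m}$. Since $y^2$ is Lipschitz, $y$ is H\"older continuous with exponent $\frac12$. Fix $k\geq1$, and restrict all functions to a segment $t\mapsto p+rte$, with $r$ small. We claim that $|y-u|\leq Cr^k$ on $I$ for some holomorphic function $u$ bounded by $C$ in $D(0,\frac15)$, where $C$ does not depend on $p$, $e$, $r$. As $k$ is arbitrary, Lemma \ref{regul} will then show that $y$ is smooth.

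If $g\leq r^{2mk}$ on $I$, take $u=0$. Otherwise, let $Y$, $G$, $H$ be the Taylor polynomials in $t$ of $y^2$, $g$, $h$, of some large degree $L$. They are bounded in $D(0,1/r)$, and $|H^2-YG^2|\leq Cr^L$ in $D(0,1)$. By Lemma \ref{poly} (b) and (c), for small $r$, the polynomial $P$ associated with $G$ has degree at most $K_0$, and $|G|\geq r^{K_0}|P|$ in $D(0,\frac13)$. Here $K_0$ depends on $k$ and $m$, but not on $L$.

Let $X$ be the union of the disks of radius $r^{4k}$ centered at the zeros of $P$. Take $L\geq3K_0(1+4k)$, with $K_0\geq1$. In $D(0,\frac13)\setminus X$, we then have $|G|\geq r^{L/3}$. So $H/G$ is bounded there, and $|H/G-y|\leq Cr^{2k}$ at real points.

Let $u$ be the Cauchy integral of $H/G$ over a circle centered at $0$, with radius between $\frac14$ and $\frac13$, which misses $\overline X$. Since $\partial X$ has length $O(r^{4k})$, we have $|u-H/G|\leq Cr^{2k}$ at the points of $I$ whose distance to $X$ is at least $r^{2k}$. Every point of $I$ is within $Cr^{2k}$ of such a point. The claim follows from the H\"older continuity of $y$ and the Lipschitz continuity of $u$.
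\end{proof}

\end{document}
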